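\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Localization for half-line CMV matrices]{Anderson Localization for Half-Line Quasi-Periodic CMV Matrices at Diophantine and Liouville Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study half-line CMV matrices with analytic quasi-periodic Verblunsky coefficients at a fixed frequency. For almost every phase we prove Anderson localization, with decay at the Lyapunov rate, wherever the Lyapunov exponent is positive. The frequency may be any member of an explicit residual set. This set contains all Diophantine numbers, and also Liouville numbers at which the extended CMV matrix has no eigenvalues at all. We do not average over the boundary condition. The result applies to quantum walks on the half line.
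\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a quasi-periodic operator, a positive Lyapunov exponent is the first step towards Anderson localization, that is, pure point spectrum with exponentially decaying eigenfunctions. The second step is to rule out resonances between distant parts of the lattice.

Bourgain and Goldstein \cite{BG} did this for analytic Schr\"odinger operators by discarding an unspecified null set of frequencies. Wang and Damanik \cite{WD} proved the corresponding theorems for extended and half-line CMV matrices, and Zhang and Piao \cite{ZP} allowed several frequencies. At a prescribed frequency, localization was proved by Jitomirskaya \cite{J} for the almost Mathieu operator and by Yang \cite{Y} for its unitary analog. Ge and Jitomirskaya \cite{GJ} recently proved it for all analytic one-frequency Schr\"odinger operators with Diophantine frequency. These fixed-frequency results concern the whole line. There the frequency must not be too well approximated by rationals, since otherwise Gordon's argument \cite{G} excludes eigenvalues.

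The measure in the theory of orthogonal polynomials on the unit circle belongs to the half-line matrix. Whole-line results do not transfer to it, because a boundary condition can change the type of singular spectrum. Spectral averaging gives localization for almost every boundary condition \cite[Section 12.6]{S}, but says nothing about a given one. Here we fix both the boundary condition and the frequency. It turns out that on the half line, strong rational approximation does not by itself prevent localization.

\subsection{CMV matrices}

Let $\mu$ be a probability measure on $\partial\D$ with infinite support. Its orthonormal polynomials obey
\[
\rho_n\varphi_{n+1}=z\varphi_n-\bar\alpha_n\varphi_n^*,\qquad \alpha_n\in\D,\quad \rho_n=(1-|\alpha_n|^2)^{1/2}.
\]
Multiplication by $z$ in $L^2(\mu)$ is represented by the CMV matrix $\CC$, and a two-sided sequence $(\alpha_n)$ defines the extended CMV matrix $\CE$; see \cite{S}. For $|z|=1$, the formal solution of $\CC u=zu$ with $u_0=1$ has $|u_n|=|\varphi_n(z)|$. We call $z$ a \emph{generalized eigenvalue} if this sequence is polynomially bounded. Since $\int|\varphi_n|^2d\mu=1$, this holds for $\mu$-almost every $z$.

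\subsection{Szeg\H o cocycle and Lyapunov exponent}

Let $\T=\R/\Z$, let $\alpha:\T\to\D$ be analytic and let $\omega$ be irrational. The coefficients $\alpha_n=\alpha(x+n\omega)$ define $\CC_\omega(x)$ and $\CE_\omega(x)$. We write $z=e^{it}$ and call $t$ the \emph{energy}. A constant unitary matrix conjugates the Szeg\H o cocycle
\[
\frac1{\rho(x)}\begin{pmatrix}1&-\overline{\alpha(x)}\\-\alpha(x)&1\end{pmatrix}
\begin{pmatrix}e^{it/2}&0\\0&e^{-it/2}\end{pmatrix}
\qquad\text{to}\qquad M(x,t)=B(x)\mathsf R_{t/2}.
\]
Here $\mathsf R_\vartheta$ is the rotation by $\vartheta$, and $B(x)\in\mathrm{SL}(2,\R)$ is analytic and positive definite. For an interval of integers $I=[a,b)$ put
\[
M_I(x,t)=M(x+(b-1)\omega,t)\cdots M(x+a\omega,t),\qquad
L=\lim_{n\to\infty}\frac1n\int_\T\log\|M_{[0,n)}\|\,dx.
\]
The Lyapunov exponent $L$ is continuous in the energy \cite{AJS}.

A \emph{solution} at $(x,t)$ is a nonzero sequence with $\psi_{j+1}=M(x+j\omega,t)\psi_j$. There is a fixed real unit vector $e$ such that the \emph{boundary solution}, given by $\psi_0=e$, has $|\psi_n|=|\varphi_n(e^{it})|$.

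\subsection{Main Theorem}

Let $q_s$ be the continued fraction denominators of $\omega$.

\begin{defi}\label{d.R}
We write $\omega\in\CR$ if there is $A$ such that, for infinitely many $s$,
\[
q_{s'+1}\le q_{s'}^A\qquad\text{whenever}\qquad q_s\le q_{s'}\le e^{q_s}.
\]
\end{defi}

Every Diophantine number lies in $\CR$. Between the stretches in the definition the denominators may grow arbitrarily fast. So $\CR$ contains a dense $G_\delta$ set, and $\beta(\omega)=\limsup q_s^{-1}\log q_{s+1}$ takes every value in $[0,\infty]$ on $\CR$.

\begin{theorem}\label{t.main}
Let $\alpha:\T\to\D$ be analytic and let $\omega\in\CR$. For almost every $x$, every generalized eigenvalue $z$ of $\CC_\omega(x)$ with $L(z)>0$ satisfies
\[
\lim_{n\to\infty}\frac1n\log|\varphi_n(z)|=-L(z).
\]
In particular, $\CC_\omega(x)$ displays Anderson localization on $\{z\in\partial\D: L(z)>0\}$.
\end{theorem}

Replacing $\alpha$ by $\lambda\alpha$ with $|\lambda|=1$ gives the same result for every boundary condition. In \cite[Theorem 1.2]{WD} the phase is fixed and the frequency is almost arbitrary. Here, as in \cite{GJ}, the frequency is prescribed and the phase is almost arbitrary.

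Zhang \cite[Theorem A]{Z} proved positivity of $L$ for the following model. Together with Gordon's argument this gives:

\begin{coro}
Let $\alpha(x)=\lambda e^{2\pi i(kx+h(x))}$, where $k\in\Z$ and $h:\T\to\R$ is analytic and nonconstant. Let $\omega\in\CR$, and let $\lambda<1$ be close enough to $1$. Then $\CC_\omega(x)$ displays Anderson localization on $\partial\D$ for almost every $x$. If moreover $\beta(\omega)=\infty$, then $\CE_\omega(x)$ has no eigenvalues for any $x$.
\end{coro}

\begin{remark}
We expect Theorem \ref{t.main} to hold for every irrational $\omega$, but we do not prove this. The frequencies left out form a meager set of Hausdorff dimension zero. Sections \ref{s.sing} and \ref{s.slope} apply to all irrational $\omega$.
\end{remark}

Section \ref{s.slope} shows that localization can fail only in one way. The eigenvalue of a state attached to the boundary, as a function of $x$, must be a translate of the eigenvalue of a bulk state, up to exponentially small errors. In Section \ref{s.cont} we continue this relation to crossings with states far from the boundary, and show that such states inherit it. In Section \ref{s.proof} this forces too many bulk states to satisfy the boundary condition.

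Several ideas are borrowed. The interpolation in Lemma \ref{l.types} goes back to \cite{J}, and \cite{GJ} use it to count singular phases. Comparing slopes, and moving two branches of equal slope until they meet a third, are ideas from \cite{GJ}. The use of semi-algebraic sets follows \cite{BG}. Proposition \ref{p.cont} is in the spirit of the quasi-analytic continuation of Borel and Gonchar.

\section{Transfer Matrices and Singular Sites}\label{s.sing}

Fix a compact interval $\CK$ of energies on which $L\ge\gamma>0$. We write $\|y\|$ for the distance from $y\in\R$ to $\Z$.

\subsection{Boxes and Modes}

Let $I=[a,b)$ and $\|\psi\|_I^2=\sum_{j\in I}|\psi_j|^2$. A real solution, restricted to $I$, is a \emph{bulk mode of quality $\beta$} if $|\psi_a|,|\psi_b|\le\beta\|\psi\|_I$. The boundary solution, restricted to $I=[0,b)$, is an \emph{edge mode of quality $\beta$} if $|\psi_b|\le\beta\|\psi\|_I$.

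A \emph{box} is a problem $\psi_a\parallel v$, $\psi_b\parallel w$ with real unit vectors $v,w$. It is the eigenvalue problem for the unitary block $U_I(x)$ obtained from $\CE_\omega(x)$ by replacing $\alpha_{a-1},\alpha_{b-1}$ with suitable unimodular numbers. We refer to $t$, rather than $e^{it}$, as the eigenvalue. The following facts are standard \cite{GZ,S}.

\begin{itemize}
\item $U_I$ is holomorphic in a fixed strip, and $\|U_I(x)-U_I(x')\|\le C|x-x'|$. Hence, for real $x$, the spectrum of $U_I(x')$ lies within $C|x-x'|$ of that of $U_I(x)$.
\item $\det(w,M_Iv)=c_I(x)e^{-it|I|/2}\det(e^{it}-U_I(x))$, where $|c_I'/c_I|\le C|I|$.
\item Cutting a box or changing $v,w$ is a perturbation of bounded rank. It changes the number of eigenvalues in an interval by at most a constant.
\item A real solution $\psi$ corresponds to a solution of $\CE u=e^{it}u$ with $|u_j|=|\psi_j|$.
\end{itemize}

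Put
\[
\sigma_I(x,t)=\min\{\|(e^{it}-\CE_\omega(x))u\|:\ \operatorname{supp}u\subset I,\ \|u\|=1\}.
\]
This function is Lipschitz, and $\sigma_{I+j}(x,t)=\sigma_I(x+j\omega,t)$. A bulk mode of quality $\beta$ gives $\sigma_I\le C\beta$. A box containing $I$ with a margin of a few sites has an eigenvalue within $C\sigma_I$ of $t$. Likewise, an edge mode gives an eigenvalue within $C\beta$ of $t$ for every box $[0,b')$ with $b'\ge b$ and $v=e$.

Let $\vartheta_j$ be the argument of $\psi_j$. Along a differentiable family of real solutions, summing the increments of $\det(\psi_j,d\psi_j)$ gives
\begin{equation}\label{e.var}
|\psi_b|^2d\vartheta_b-|\psi_a|^2d\vartheta_a=\tfrac12\|\psi\|_I^2\,(dt-g\,dx),
\end{equation}
where
\[
g=-2\|\psi\|_I^{-2}\sum_{j\in I}\det\bigl(\psi_j,(M^{-1}\partial_xM)(x+j\omega,t)\psi_j\bigr).
\]
We call $g$ the \emph{slope} of $\psi$ on $I$. It is bounded, and for an eigenfunction of a box it is the derivative of the eigenvalue.

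Formula \eqref{e.var} also controls spacings. Suppose the solution obeying the right boundary condition has $\|\psi\|_I^2\le\Gamma|\psi_a|^2$ on an interval of energies. Then
\begin{equation}\label{e.speed}
1/2\le-\partial_t\vartheta_a\le\Gamma/2,
\end{equation}
so the eigenvalues in that interval are $2\pi/\Gamma$-separated. One can always take $\Gamma=e^{C|I|}$.

\subsection{Regular Sites}

By subadditivity, unique ergodicity and continuity of $L$,
\begin{equation}\label{e.upper}
\|M_I(x,t)\|\le e^{L|I|+o(|I|)}
\end{equation}
uniformly on $\T\times\CK$, and also at complex points at distance $o(1)$ from this set. By Cauchy's estimate the first derivatives obey the same bound. Next, for $a\le j\le b$,
\begin{equation}\label{e.cramer}
\|M_{[a,b)}\|\,|\psi_j|\le\|M_{[a,j)}\|\,|\psi_b|+\|M_{[j,b)}\|\,|\psi_a|.
\end{equation}
To see this, expand $\psi$ in two solutions $\phi^\pm$ with $|\phi^-_a|=|\phi^+_b|=1$ and $|\det(\phi^-,\phi^+)|=\|M_{[a,b)}\|$.

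A site $j$ is \emph{$(m,\e)$-regular} at $(x,t)$ if $\|M_{[j-m,j+m)}\|\ge e^{(2L-\e)m}$. Otherwise it is \emph{$(m,\e)$-singular}. For large $m$, a regular site satisfies
\[
\max|\psi_{j\pm m}|\ge e^{(L-2\e)m}|\psi_j|.
\]
So along a progression of regular sites with step $m$, the function $\log|\psi|$ first falls and then rises, at rate at least $L-2\e$, with one exceptional step in between. We call this the \emph{V-shape}. It holds for complex parameters too.

A boundary vector $v$ at a left endpoint $a$ is \emph{expanding} if $|M_{[a,a+m)}v|\ge2/3$, and similarly at a right endpoint. One of the two coordinate vectors is always expanding. A solution that starts from an expanding vector rises for as long as the sites are regular. In particular, if a box has expanding ends, regular sites and length divisible by $m$, then $t$ is not an eigenvalue.

\subsection{The Number of Singular Phases}

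For $q_s\le N<q_{s+1}$ put $\Delta(N)=(N/q_s)\log(q_{s+1}/N)$. Then $\Delta(N)\le q_{s+1}/q_s$, and $\|k\omega\|\ge e^{-\Delta(N)}/(2N)$ for $0<k\le N$.

\begin{lemma}\label{l.types}
There is $p=p(\alpha)$ with the following property. Fix $\kappa>0$. Let $N$ be large, $\kappa N\le m\le N$, $\kappa\le\e\le1$ and $\Delta(N)\le\e m/30p$. For each $t\in\CK$ there are $y_1,\dots,y_p\in\T$ such that, whenever $j$ is $(m,\e)$-singular at $(x,t)$,
\[
\|x+j\omega-y_a-j'\omega\|\le e^{-\e m/10p}\qquad\text{for some }a\le p\text{ and }|j'|\le m.
\]
\end{lemma}

\begin{proof}
Take $p$ large and odd. If the claim fails, there are $y_1,\dots,y_{p+1}$ at which the site $0$ is singular and which satisfy $\|y_a-y_b-j\omega\|>e^{-\e m/10p}$ for $a\ne b$ and $|j|\le m$. Let $Y=\{y_a+j\omega:a\le p+1,\ 0\le j<m\}$, and put
\[
F(x)=M_{[-2m,m)}(x,t),\qquad P(x)=\prod_{y\in Y}2\sin\pi(x-y).
\]
By \eqref{e.upper}, $\|F\|\le e^{(3L-\e)m+o(m)}$ on $Y$. By Lemma \ref{l.sine}, $|P'|\ge e^{-\e m/2}$ on $Y$. On $\T$, the product $P$ is at most $e^{o(m)}$, even with one factor omitted. On the boundary of a fixed strip $|\operatorname{Im}x|\le h$, unique ergodicity gives $|P|\ge e^{\pi h(p+1)m-o(m)}$, while $\|F\|\le e^{Cm}$.

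Integrate $F(\xi)\cot\pi(\xi-x)/P(\xi)$ around this strip. If $p$ is large, the residue theorem gives $\|F(x)\|\le e^{(3L-\e/3)m}$ for all real $x$. This contradicts $\int\log\|F\|\ge3mL$.
\end{proof}

We call $a$ the \emph{type} of the singular site. Suppose that $\|k\omega\|>2e^{-\e m/10p}$ for $0<k\le N'+2m$. Then two sites of the same type in an interval of length $N'$ are at most $2m$ apart. So the singular sites in that interval lie in $p$ intervals of length $2m$, which we call \emph{clusters}.

\section{Slopes of Resonant Modes and Semi-Algebraic Sets}\label{s.slope}

\subsection{A Sequence of Scales}

Fix a small $\eta$ with $1/\eta\in\mathbb N$. For an integer $N$ put $m=\lfloor\eta N/100\rfloor$ and $n=m/\eta$. Fix $\delta>0$ so that $\delta N\le\eta m/1000p$ for large $N$.

Call $N$ \emph{admissible} if $\Delta(N)\le\delta N$, that is, if $N\ge q_{s+1}e^{-\delta q_s}$. Let $N_1$ be large and admissible, and let $N_{i+1}$ be the least admissible integer $\ge2N_i$. Define $m_i,n_i$ accordingly. We call $i$ a \emph{jump} if $N_{i+1}>2N_i$. In that case, for some $s$,
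\[
N_i<q_s\le2N_i,\qquad N_{i+1}=\lceil q_{s+1}e^{-\delta q_s}\rceil.
\]
Put $h_i=\min(m_i,\delta N_j)$, where $j$ is the first jump with $j\ge i$; if there is none, put $h_i=m_i$. The sequence $h_i$ is nondecreasing, and for large $i$,
\begin{equation}\label{e.hi}
\delta N_i\le h_i\le m_i,\qquad\Delta(N_i)\le h_i/1000p.
\end{equation}
For the last bound, note that $q_s\le N_i<q_{s+1}$ implies $q_{s+1}\le2N_j$, so that $\Delta(N_i)\le2N_j/q_s$.

An \emph{$i$-mode} is a mode of length at most $4n_i$ and quality $e^{-m_i}$. The scales are chosen so that the following holds:
\begin{equation}\label{e.shift}
\begin{gathered}
\text{a bulk $i$-mode in $[0,N_{i+1}]$ at phase $x$ is a translate}\\
\text{of one in $[0,3N_i]$ at a phase within $e^{-h_i}$ of $x$.}
\end{gathered}
\end{equation}
This is trivial unless $i$ is a jump. For a jump, translate by a multiple of $q_s$.

\begin{lemma}\label{l.cut}
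Let $i$ be large, $m=m_i$ and $n=n_i$. Let $\psi$ be a real solution with energy in $\CK$.
\begin{enumerate}
\item[(a)] For each $j$, either $\psi$ is a bulk $i$-mode on a subinterval of $[j-n,j+n]$, or
\[
|\psi_j|\le e^{-(L-C\eta)n}\max|\psi_{j\pm n}|,
\]
with $C$ independent of $\eta$.
\item[(b)] Every interval $I$ of length $n$ contains a site $c$ with $|\psi_c|\le e^{-2m}\max_I|\psi|$.
\item[(c)] The slope of an $(i+1)$-mode is within $Ce^{-2m}$ of a convex combination of the slopes of $i$-modes that are restrictions of it. If it is a bulk mode, so are they.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l.types}, at most $3p$ of the sites $j+km$, $|k|\le1/\eta$, are $(m,\eta)$-singular.

(a) Let $a_k=\log|\psi_{j+km}|$. By symmetry, assume that its minimum is attained at some $k\le0$. If there is no bulk $i$-mode, then to the right of the minimum $a_k$ never drops by $m$ or more. By the V-shape, all but $C$ of the steps from $k=0$ to $k=1/\eta$ then rise by at least $(L-2\eta)m$. The other steps have size at most $Cm$.

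(b) Take the midpoint of a longest run of regular sites, and use that $\eta$ is small.

(c) Cut the mode, at sites given by (b), into pieces of length at most $4n$. A piece that is not an $i$-mode has norm at most $e^m|\psi_c|$ for one of its endpoints $c$, where the left endpoint of an edge mode is not counted. Since $m_{i+1}\ge2m$, such pieces carry at most a fraction $Ce^{-2m}$ of $\|\psi\|^2$. The slope is the weighted average of the slopes of the pieces.
\end{proof}

\subsection{Exceptional Energies}

We use the semi-algebraic facts of Section \ref{a.sa}. Consider a family of modes of quality $\beta$ and length at most $N$, parametrized by the arcs provided there. The angles $\vartheta_a,\vartheta_b$ have total variation at most $N^C$, and $\vartheta_a$ is constant for edge modes. So \eqref{e.var} gives
\begin{equation}\label{e.arc}
\int|dt-g\,dx|\le N^C\beta^2.
\end{equation}

\begin{lemma}\label{l.exc}
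Let $\tau_i=e^{-h_i/10}$. There are sets $\CN_i,\CN_i'\subset\CK$ with the following properties for large $i$.
\begin{enumerate}
\item[(a)] If $t\notin\CN_i$, any two $i$-modes in $[0,N_{i+1}]$ at the same point $(x,t)$ have slopes within $\tau_i^4$ of each other.
\item[(b)] If $t\notin\CN_i'$, every bulk $i$-mode with energy $t$ has $|g|\ge\tau_i$.
\item[(c)] For almost every $x$ and all large $i$, there is no bulk $i$-mode in $[0,N_{i+1}]$ at phase $x$ with $t\in\CN_i\cup\CN_i'$. Nor is there an edge $i$-mode with $t\in\CN_i$ and $|g|\ge\tau_i^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_i$ and $\tau=\tau_i$. Consider pairs of $i$-modes in $[0,3N]$ with a common energy, phases $x,x'$ with $|x-x'|\le2\tau^{10}$, and slopes $g,g'$. Let $\CN_i$ be the set of energies of those pairs with $|g-g'|\ge\tau^4$. Then (a) follows from \eqref{e.shift}. Choose arcs of such pairs over $\CN_i$. From
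\[
(g'-g)\,dt=gg'\,d(x-x')+g'(dt-g\,dx)-g(dt-g'dx')
\]
and \eqref{e.arc} we get $\tau^4|\CN_i|\le N^C\tau^{10}$. Thus $|\CN_i|\le\tau^5$. Similarly, the set $\CN_i'$ of energies violating (b) has measure at most $N^C\tau$. Both sets consist of at most $N^C$ intervals.

Now parametrize by $x$ the edge modes with $t\in\CN_i$ and $|g|\ge\tau^2$. By \eqref{e.arc}, their phases have measure at most $N^C\tau^3$.

Finally, cover $\CN_i\cup\CN_i'$ by $N^C$ intervals of length $\tau^{1/2}$, and let $t'$ be the center of one of them. Suppose a bulk $i$-mode in $[0,N_{i+1}]$ at phase $x$ has its energy in this interval. By \eqref{e.shift}, \eqref{e.cramer} and \eqref{e.upper}, some site in $[0,3N]$ is $(4n_i,\e)$-singular at $(x,t')$, where $4n_i\e=h_i/30$. By \eqref{e.hi} and Lemma \ref{l.types}, these phases have total measure at most $N^Ce^{-h_i/300p}$. The Borel--Cantelli lemma gives (c).
\end{proof}

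\subsection{Reduction to Equal Slopes}

\begin{prop}\label{p.flat}
Let $\omega$ be irrational. For almost every $x$ the following holds. Suppose that $t\in\CK$, that the boundary solution at $(x,t)$ is polynomially bounded, and that
\[
\limsup_{j\to\infty}j^{-1}\log|\psi_j|>-L+C\eta.
\]
Then there is $g_0>0$ such that, for all large $i$, there are an edge $i$-mode at $(x,t)$ with slope $|g|\ge g_0$ and a bulk $i$-mode at some point $(y,t)$ with slope within $e^{-\delta N_i/5}$ of $g$.
\end{prop}

\begin{proof}
Call $i$ \emph{resonant} if $\psi$ is a bulk $i$-mode somewhere in $[0,N_{i+1}]$. Suppose only finitely many $i$ are resonant. Then the inequality in Lemma \ref{l.cut}(a) holds at every large site $j$, with $n=n_i$ for $N_i/2\le j<N_{i+1}/2$. Iterating it and using the polynomial bound gives $|\psi_j|\le C'e^{-(L-C\eta)j}$, a contradiction. So infinitely many $i$ are resonant.

By Lemma \ref{l.cut}(b), for each large $i$ some restriction of $\psi$ is an edge $i$-mode. Let $v_i$ be its slope. Lemmas \ref{l.cut}(c) and \ref{l.exc}(a) give
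\begin{equation}\label{e.vi}
|v_{i+1}-v_i|\le2\tau_i^4\qquad\text{if }t\notin\CN_i.
\end{equation}
Take a large resonant $j$. By Lemma \ref{l.exc}, $t\notin\CN_j\cup\CN_j'$ and $|v_j|\ge\tau_j-\tau_j^4$. Note that $\sum_{i\ge j}2\tau_i^4\le\tau_j^3$. Induction with \eqref{e.vi} and Lemma \ref{l.exc}(c) now gives $|v_i|\ge\tau_j/2$ and $t\notin\CN_i$ for all $i\ge j$.

Given $i\ge j$, take a resonant $i'>i$. Its bulk mode has slope within $\tau_{i'}^4$ of $v_{i'}$. Apply Lemmas \ref{l.cut}(c) and \ref{l.exc}(a) repeatedly to this mode. We obtain a bulk $i$-mode whose slope is within $3\tau_i^3$ of $v_i$.
\end{proof}

\section{Continuation of a Persistent Resonance}\label{s.cont}

From now on $\omega\in\CR$, and we suppose that Theorem \ref{t.main} fails. By \eqref{e.upper} we always have $\liminf j^{-1}\log|\psi_j|\ge-L$. So there are $\CK,\eta,g_0,i_0$ and a set $X$ of positive outer measure with the following property: for each $x\in X$, some energy in $\CK$ satisfies the conclusion of Proposition \ref{p.flat} for all $i\ge i_0$. We may assume that these energies stay away from the ends of $\CK$.

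\subsection{Choice of Parameters}

Put $\e_0=\gamma/200$. The exponents in power bounds such as $r^c$ and $n^C$ will depend only on $\alpha,\CK,A$. After these we choose $C_*$ large, then $\e_1$ small, and then $\e$ small. Shrinking $\CK$ and $X$, we may assume that $L$ varies by less than $\e_1/100$, and we treat it as a constant.

Finally, let $m=q_s$ for a large $s$ as in Definition \ref{d.R}. Then $\Delta(N)=o(N)$ for $m\le N\le e^m$, and
\begin{equation}\label{e.dc}
\|k\omega\|\ge\tfrac12\max(k,m)^{-A}\qquad(0<k\le e^m).
\end{equation}
Also, for $2e^{-m}\le r\le1/m$, any $(2/r)^A$ consecutive points of an orbit are $r$-dense in $\T$.

The words \emph{regular} and \emph{singular}, unqualified, now refer to $(m,\e_1)$. In any interval of length $Ce^{\e m}$ the singular sites lie in $p$ clusters. Consider $p+1$ well separated ranges $[\Lambda_0,2\Lambda_0^{C_*}]$ below $e^{\e m}$, with each $\Lambda_0$ a fixed power of $e^{m}$. One of them is free of singular sites for at least a fraction $1/(p+1)$ of $X$, at the chosen energies. Fix this range and put
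\[
\Lambda=\Lambda_0^{C_*},\qquad k_0=\Lambda_0^2.
\]
All intervals of sites below lie in $[-C\Lambda,C\Lambda]$. A \emph{radius} is a number in $[\Lambda^{-C},\Lambda_0^{-1}]$. Note that $m^C=\Lambda^{o(1)}$, and that $\Lambda^C\le e^{c\e_1m}$ because $\e$ is small.

\subsection{Local Estimates}

For a radius $r$ let $m(r)=\lfloor c'\log(1/r)\rfloor$, where $c'$ is a small constant. At a real point, call a site \emph{$r$-regular} if it is $(m(r),\e_0)$-regular. Transfer matrices of length $2m(r)$ change by $o(1)$ within distance $\sqrt r$. So $r$-regular sites and expanding vectors on this scale give the V-shape and the growth described in Section \ref{s.sing} at all complex points within $\sqrt r$.

By Lemma \ref{l.types} and \eqref{e.dc}, the $r$-singular sites in an interval of length $r^{-c}$ lie in $p$ clusters. Also, at a fixed energy, a given site is $r$-singular only for a set of phases of measure at most $r^c$.

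\begin{lemma}\label{l.count}
There is a constant $D$ such that, at any real point, a box $I$ has at most $D(1+|I|r^c)$ eigenvalues within $r$ of $t$. The same bound holds for the number of singular values $\le r$ of $(e^{it}-\CE_\omega(x))|_{\ell^2(I)}$.
\end{lemma}

\begin{proof}
By cutting, we may assume $|I|\le r^{-c}$. Cut $I$ further into at most $2p+3$ boxes, each of which either has length at most $Cm(r)$, or has $r$-regular sites, expanding ends and length divisible by $m(r)$. The short boxes have at most one eigenvalue in the window by \eqref{e.speed}, and the others have none. All the cuts together have bounded rank. The statement on singular values follows by one more perturbation of bounded rank.
\end{proof}

Enlarging $D$, we may assume that both counts are at most $D$ when $|I|\le r^{-c}$.

\begin{lemma}\label{l.pad}
Given a real point, an interval $I$ and $m^2\le n\le\Lambda$, there is a box containing $I$, with coordinate boundary vectors, with the following property. At all real points within $e^{-Cm}$ of the given one, any eigenfunction of the box is a bulk mode of quality $e^{-cn}$ on some interval of length at most $n$.
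\end{lemma}

\begin{proof}
Extend $I$ so that it begins and ends with $n$ regular sites, and use expanding vectors. An eigenfunction then attains its maximum at distance at least $n/2$ from the ends. Within $n/2$ on each side of this maximum there is a run of $cn$ regular sites. Cut at the midpoints of these two runs.
\end{proof}

We need a holomorphic substitute for $\sigma_I$. Let $T(x,t)=(e^{it}-\CE_\omega(x))|_{\ell^2(I)}$, and let $s_j$ be its singular values at a real center. For a radius $r$ put
\[
\Psi(x,t)=\det\bigl(T(\bar x,\bar t)^*T(x,t)\bigr)\Big/\prod_j(s_j+Cr)^2.
\]
By Weyl's inequality for singular values, $|\Psi|\le1$ at complex points within $r$ of the center. At real points within $r$,
\begin{equation}\label{e.test}
2D\log\min(\sigma_I,1)-Cm(1+|I|r^c)\le\log|\Psi|\le2\log(\sigma_I/r).
\end{equation}
For the lower bound, note that each factor with $s_j>\sqrt r$ is at least $1-C\sqrt r$. By Lemma \ref{l.count} there are at most $D(1+|I|r^{c})$ other factors, and all but $D$ of these are at least $\Lambda^{-C}$.

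Finally, the discriminant of a box of length $k$ is at most $C^{k^2}$ in the strip, and at least $e^{-Ck^3}$ on $\T$. So it has at most $Ck^3$ zeros near $\T$. Call $x\in\T$ \emph{unramified} for the box if it is at distance at least $k^{-5}$ from these zeros. The eigenvalues are then holomorphic and distinct on the disc $\D(x,k^{-5})$, and each moves by at most $Ck^{-4}$ there. By the estimates of Cauchy and Harnack, on $\D(x,k^{-7})$ their derivatives vary by $o(1)$ and their differences vary by factors $1+o(1)$.

\subsection{Continuation Along the Edge Branch}

Put $R_0=k_0^{-7}$ and $R=R_0^C$ with $C$ large.

\begin{prop}\label{p.cont}
There are $x_0,\theta\in\T$, a real analytic function $\lambda_0$ on $\D(x_0,R_0)$ with $g_0/4\le|\lambda_0'|\le C$, and a union $Z_0$ of discs of total radius at most $\Lambda^{-2}$, such that the following hold for $x\in\D(x_0,R/2)\setminus Z_0$.
\begin{enumerate}
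\item[(a)] All sites in $[\Lambda_0,\Lambda]$ are $(m,\e_0)$-regular at $(x,\lambda_0(x))$.
\item[(b)] If $x$ is real, there is a real $\lambda(x)$ within $e^{-ck_0}$ of $\lambda_0(x)$ such that
\[
\sigma_{[0,\Lambda)}(x+\theta,\lambda(x))\le e^{-\Lambda/m^2}.
\]
Moreover, every box $[0,n)$ with $v=e$ and $4k_0\le n\le\Lambda^{1/2}$ has an eigenvalue within $e^{-cn}$ of $\lambda(x)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a short arc.} All integers in $[m,e^m]$ are admissible, so some $N_i$ lies in $[\Lambda/2,\Lambda]$. Hence, for a set of $x$ whose measure is bounded below, there are $t,y$ such that:
\begin{itemize}
\item there are an edge mode at $(x,t)$ and a bulk mode at $(y,t)$, both in $[0,\Lambda)$ and of quality $e^{-c\Lambda}$;
\item their slopes satisfy $|g|\ge g_0$ and $|g-g'|\le e^{-c\Lambda}$;
\item all sites in $[\Lambda_0,2\Lambda]$ are regular at $(x,t)$;
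\item $x$ is unramified for the two boxes $[0,k_0)$ with $v=e$ and $w$ a coordinate vector.
\end{itemize}
These conditions are semi-algebraic. So they hold along an arc $t(x),y(x)$, on which $g$ has constant sign, over an interval $I_0$ of length $\Lambda^{-C}<R$. Let $x_0$ be its center, $t_0=t(x_0)$ and $\theta=y(x_0)-x_0$. By \eqref{e.arc}, $y(x)-x$ varies by at most $e^{-c\Lambda}$. Therefore
\begin{equation}\label{e.start}
\sigma_{[0,\Lambda)}(x+\theta,t(x))\le e^{-c\Lambda}\qquad(x\in I_0).
\end{equation}
Let $k_j=2^jk_0$ for $0\le j\le J$, where $k_J$ is a small multiple of $\Lambda$. By the V-shape and the quality of the edge mode, the boundary solution at $(x,t(x))$ is still falling at the site $k_J$. In particular $|\psi_{k_j}|\le1$ for all $j\le J$.

\emph{Step 2: the first approximation.} Let $w_j$ be a coordinate vector that is expanding at the right endpoint $k_j$, at the point $(x_0,t_0)$. Put
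\[
u_j=M_{[0,k_j)}^{-1}w_j,\qquad F_j=e\cdot u_j,\qquad W_j=\det(e,u_j)/F_j.
\]
The zeros of $W_j$ are eigenvalues of the box $[0,k_j)$ with $v=e$. On the arc, $|\det(e,u_j)|\le1$. Regularity then gives
\[
|F_j(x_0,t_0)|\ge e^{(L-\e_0)k_j}.
\]
By \eqref{e.speed}, $W_0(x_0,\cdot)$ has a zero within $e^{-\gamma k_0/2}$ of $t_0$, at which $|\partial_tW_0|\ge1/2$. Let $\lambda_0(x)$ be the branch through this zero. Along it, $F_0$ and $\partial_t\det(e,u_0)$ do not vanish. By Harnack's inequality they vary by factors $1+o(1)$ on $\D(x_0,R_0)$.

\emph{Step 3: Newton's method.} Suppose that, at a given $x$, the point $\lambda_j$ is a zero of $W_j$ with $|\partial_tW_j|\ge1/8$. Suppose also that $|F_l(x,\lambda_j)|\ge\frac12e^{(L-2\e_0)k_l}$ for $l=j,j+1$. We have
\[
W_{j+1}-W_j=\frac{\det(u_j,u_{j+1})}{F_jF_{j+1}},\qquad|\det(u_j,u_{j+1})|\le e^{(L+\e_0)k_j}.
\]
By \eqref{e.upper}, on the disc $|t-\lambda_j|\le e^{-7\e_0k_j}$ both $F_l$ vary by factors $1+o(1)$. On that disc, $|W_j|\le e^{4\e_0k_j}$ and $|W_{j+1}-W_j|\le e^{-\gamma k_j}$.

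By Cauchy's estimates, the derivatives of $W_j$ and $W_{j+1}$ differ from $\partial_tW_j(x,\lambda_j)$ by at most $Ce^{-\e_0k_j}$ on $|t-\lambda_j|\le e^{-\gamma k_j/10}$. So $W_{j+1}$ has exactly one zero $\lambda_{j+1}$ in this smaller disc, and $|\lambda_{j+1}-\lambda_j|\le Ce^{-\gamma k_j}$. It is holomorphic in $x$, and real for real $x$. The changes in the derivative are summable in $j$, so the bound $1/8$ persists.

For $x\in I_0$, the same estimates give
\begin{equation}\label{e.track}
|t(x)-\lambda_j(x)|\le e^{-\gamma k_j/2}
\end{equation}
as long as the construction continues. Here we use continuity in $x$ for $j=0$, and then induction on $j$. Together with \eqref{e.arc}, the case $j=0$ gives $|\lambda_0'|\ge g_0/4$.

\emph{Step 4: a barrier.} We claim that, within $CR$ of $(x_0,t_0)$,
\begin{equation}\label{e.Fup}
k_j^{-1}\log|F_j(x,t)/F_j(x_0,t_0)|\le\Lambda_0^{-1/2}.
\end{equation}
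Indeed, $F_j$ is the determinant of the box with $v=e^\perp$. By Weyl's inequality the ratio is at most
\[
e^{CRk_j}\prod_\zeta\bigl(1+CR/|e^{it_0}-\zeta|\bigr),
\]
where $\zeta$ runs over the spectrum of the corresponding unitary block at $x_0$. For energies within $e^{-C\Lambda_0}$ of $t_0$, the sites beyond $\Lambda_0$ remain regular, so \eqref{e.speed} holds with $\Gamma=e^{C\Lambda_0}$. Since $u_j(x_0,t_0)$ is almost parallel to $e$, all $\zeta$ are at distance at least $e^{-C\Lambda_0}$ from $e^{it_0}$. Applying Lemma \ref{l.count} with radius $\sqrt R$ gives \eqref{e.Fup}.

Start with $\Omega_0=\D(x_0,R)$. On $\Omega_{j-1}$ define
\[
b_j(x)=k_j^{-1}\log\left|\frac{F_j(x,\lambda_{j-1}(x))}{F_j(x_0,t_0)}\right|-\Lambda_0^{-1/2}\le0,
\]
and let $\Omega_j=\{x\in\Omega_{j-1}:b_1+\dots+b_j>-\e_0\}$. Step 3 defines $\lambda_j$ on $\Omega_j$. Let $V_j=b_1+\dots+b_j$ on $\Omega_j$, and $V_j=-\e_0$ elsewhere. Since each $b_j\le0$, induction and the gluing lemma for subharmonic functions show that $V_j$ is subharmonic on $\Omega_0$.

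By \eqref{e.track}, $x_0\in\Omega_J$ and $V_J(x_0)\ge-2m\Lambda_0^{-1/2}$. Lemma \ref{l.cartan} then gives
\begin{equation}\label{e.VJ}
V_J\ge-Cm^2\Lambda_0^{-1/2}
\end{equation}
on $\D(x_0,R/2)$, outside discs of total radius $\Lambda^{-3}$. In particular, these points lie in $\Omega_J$.

\emph{Step 5: conclusion.} Put $\lambda=\lambda_J$. Take $\Psi$ for $I=[0,\Lambda)$, with center $(x_0+\theta,t_0)$ and radius $CR$. The function
\[
\max\bigl(V_J+\Lambda^{-1}\log|\Psi(x+\theta,\lambda(x))|,\,-\e_0\bigr),
\]
extended by $-\e_0$ outside $\Omega_J$, is subharmonic and nonpositive. By \eqref{e.start} and \eqref{e.track} it is at most $-c$ on $I_0$. By Lemma \ref{l.cartan} it is at most $-c/m$ on $\D(x_0,R/2)$. Now \eqref{e.VJ} and \eqref{e.test} give the bound on $\sigma$ in (b).

The boundary solution at $(x,\lambda_j(x))$ has $|\psi_{k_j}|=1/|F_j|\le e^{-\gamma k_j/2}$, so it is an edge mode. Taking $k_j\in[n/4,n/2]$ gives the rest of (b).

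For (a), consider
\[
\log\|M_{[j-m,j+m)}(x,\lambda_0(x))\|-(2L+\e_1)m.
\]
This is subharmonic and nonpositive on $\D(x_0,R_0)$, and at least $-3\e_1m$ at $x_0$. By Lemma \ref{l.cartan} it is at least $-CC_*\e_1m$ on $\D(x_0,R)$, outside discs of total radius $\Lambda^{-4}$. We chose $\e_1$ small in terms of $C_*$, so (a) follows by taking the union over $j$.
\end{proof}

\subsection{Existence of Crossings}

\begin{lemma}\label{l.cross}
Let $I\subset\D(x_0,R/4)$ be a real interval of length $\varrho$, with $\varrho^{-C}\le\Lambda$. There are $x_*\in I$ and a site $j_*\in[\varrho^{-1},\varrho^{-C}]$ such that
\begin{equation}\label{e.deep}
\|M_{[j_*-m,j_*+m)}(x_*,\lambda_0(x_*))\|\le e^{(L+\e_0)m}.
\end{equation}
\end{lemma}

\begin{proof}
Write $I=[x',x'']$, $t'=\lambda_0(x')$ and $t''=\lambda_0(x'')$, so that $|t'-t''|\ge g_0\varrho/4$. Take a box $J$ whose length and distance from $0$ are both of order $\varrho^{-C_3}$. Arrange that, at $(x',t')$, it begins and ends with $m^2$ sites that are $\varrho$-regular, and that its ends are expanding on the scale $m(\varrho)$.

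Let $\vartheta(x,t)$ be the total angle swept across $J$ by the solution obeying the left boundary condition. Since $B$ is positive definite, $\vartheta$ is continuous and periodic in $x$, and $|\vartheta(x+j\omega,t)-\vartheta(x,t)|\le C|j|$.

By Proposition \ref{p.cont}(b) and Lemma \ref{l.pad}, there is a bulk mode of length at most $m^2$ and quality $e^{-cm^2}$, at some phase $y$, with energy in the middle third between $t'$ and $t''$. Each time the orbit of $x'$ comes within a small multiple of $\varrho$ of $y$, a translate of this mode is an approximate eigenvector at phase $x'$. Using disjoint translates, we find at least $|J|\varrho^{C_1}$ eigenvalues of the box between $t'$ and $t''$. Hence
\[
|\vartheta(x',t'')-\vartheta(x',t')|\ge|J|\varrho^{C_1}-\pi.
\]
Choose $0<j\le\varrho^{-C}$ with $\|x'+j\omega-x''\|\le\varrho^{C_2}$. Slopes are bounded, so Lemma \ref{l.count} gives
\[
|\vartheta(x'',t'')-\vartheta(x',t'')|\le Cj+C(1+|J|\varrho^{cC_2}).
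\]
Taking $C_2$ and then $C_3$ large, we see that $\vartheta(x,\lambda_0(x))$ changes by more than $\pi$ on $I$. So $\lambda_0(x_*)$ is an eigenvalue of the box for some $x_*\in I$. The eigenfunction rises from both ends, so it has its maximum at a site $j_*$ at distance at least $m$ from them. Now \eqref{e.cramer} gives \eqref{e.deep}.
\end{proof}

\subsection{Passing Through a Crossing}

\begin{prop}\label{p.step}
Let $T\subset\lambda_0([x_0-R/8,x_0+R/8])$ be an interval of length $\tau\le R$, with $\tau^{-C}\le\Lambda^{1/2}$. There are integers $\ell\ge1/\tau$ and $k\in[\ell^3,\tau^{-C}]$, and an interval $T'\subset T$ of length at least $\tau^C$, with the following property. For each $t\in T'$ there is $x\in\lambda_0^{-1}(T)$ such that, with $\psi$ the boundary solution at $(x,t)$,
\begin{equation}\label{e.far}
|\psi_{k^2}|\le e^{-k},\qquad
\sigma_{[\ell^2,2k)}(x,t)\le e^{-\ell^2},\qquad
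\sigma_{[-C\Lambda,C\Lambda]}(x+\theta,t)\le e^{-k^3}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the crossing.} Consider the candidates $\ell=\lceil1/\tau\rceil^{4^a}$ for $0\le a\le p$. In the middle third of $\lambda_0^{-1}(T)$, choose an interval of length $\varrho=\tau^C$ that is unramified for all the boxes $[0,\ell^2)$ with $v=e$ and $w$ a coordinate vector. Take $1/\varrho$ larger than every $\ell^3$. Lemma \ref{l.cross} provides $x_*$ and $j_*$. Put $t_*=\lambda_0(x_*)$.

Take $p+1$ candidates $k\ge2j_*$, each a fixed power of $1/\varrho$, such that the ranges $[k,k^{10D+11}]$ are well separated. Let $r=\tau^{C}$ be so small that $r^{-c/4}$ exceeds all these ranges. The $r$-singular sites at $(x_*,t_*)$ in $[0,r^{-c}]$ lie in $p$ clusters. So we can choose $\ell$ and $k$ such that all sites in
\[
[\ell,\ell^3]\quad\text{and}\quad[k,n],\qquad n=k^{10D+11},
\]
are $r$-regular. Give the \emph{inner box} $[0,\ell^2)$ and the \emph{outer box} $[0,n)$ the left vector $e$ and coordinate right vectors that are expanding on the scale $m(r)$.

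At $x_*$, the outer box has at most $D$ eigenvalues within $\sqrt r$ of $t_*$. Choose $r_1\asymp r$, with $r_1/r$ large, such that none of them is at a distance in $[r_1/4,4r_1]$ from $t_*$. For complex $|x-x_*|<r$, the eigenvalues within $r_1$ of $t_*$ are then the roots of a monic polynomial $P$ of degree at most $D$, with coefficients holomorphic in $x$. We use the rescaled variables $\xi=(x-x_*)/r$ and $(t-t_*)/r_1$.

\emph{Step 2: a common factor.} Let $x\notin Z_0$ be real with $|\xi|\le1/10$. By Proposition \ref{p.cont}(b) and Lemma \ref{l.pad}, there is an interval $I'$ of length at most $n$ with $\sigma_{I'}(x+\theta,\lambda(x))\le e^{-cn}$. The same $I'$ serves for a set $S$ of $\xi$ of measure at least $c\Lambda^{-2}$. On $S$, a root of $P$ lies within $e^{-cn}$ of $\lambda(x)$.

Take $\Psi$ for $I'$, with center $(x_*+\theta,t_*)$ and radius $r_1$, and evaluate it at $(x+\theta,t)$. By \eqref{e.test}, Lemma \ref{l.factor} applies. It provides an exceptional set $Z$, a notion of \emph{small} roots, and a polynomial $G$. At real points outside $Z$, \eqref{e.test} shows that small roots satisfy $\sigma_{I'}(x+\theta,t)\le e^{-k^4}$.

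For real $x$, call a root \emph{near} if its eigenfunction has $|\psi_{\ell^2}|\le e^{-\gamma\ell^2/4}\|\psi\|_{[0,\ell^2)}$, and \emph{far} otherwise. A near root is within $e^{-c\ell^2}$ of an eigenvalue of the inner box. For a far root, the V-shape shows that $\psi$ rises from $\ell^2$ to $\ell^3$. In both cases $\psi$ falls from $k$ to $n$. So a small far root satisfies \eqref{e.far}, with room to spare, and with $I'$ in the third inequality.

\emph{Step 3: small far roots exist.} We claim that there is a small far root for at least half of the $\xi\in[-1/4,1/4]$. Suppose not. Then, on a set of measure at least $c$ that avoids $Z$ and $Z_0$, the polynomial $G$ is within $e^{-c\ell^2}$ of a fixed product $G^0$ of linear factors given by branches of the inner box. By Lemma \ref{l.cartan} this persists on $|\xi|\le1/3$, with a smaller $c$. The branches in question are holomorphic there. They are $e^{-C\ell}$-separated, by \eqref{e.speed} and the choice of $x_*$.

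On $S\setminus Z$ the root close to $\lambda(x)$ is small. So one branch $\mu$ occurring in $G^0$ is within $e^{-ck_0}$ of $\lambda_0$ on a set of measure at least $\Lambda^{-3}$. By Lemma \ref{l.cartan},
\[
|\mu-\lambda_0|\le e^{-ck_0/m}\qquad(|\xi|\le1/3).
\]
This branch occurs only once in $G^0$. Indeed, at real points outside $Z_0$, Proposition \ref{p.cont}(a) and \eqref{e.speed} show that roots of $P$ this close to $\lambda_0$ are $e^{-C\Lambda_0}$-separated. By Rouch\'e's theorem, $G$ has a root $\tilde\mu(x)$ within $e^{-c\ell^2}$ of $\mu(x)$ that is holomorphic on $|\xi|<1/3$.

Choose a circle $|\xi|=r'\in[1/8,1/4]$ that avoids $Z$ and $Z_0$. On it, $\tilde\mu$ is within $e^{-k^2/2D}$ of an eigenvalue of the outer box. The eigenfunction rises from the right end. By Proposition \ref{p.cont}(a) it continues to rise all the way back to $\Lambda_0$. Let $\psi,\phi$ be the solutions at $(x,\tilde\mu(x))$ with $\psi_0=e$ and $\phi_0=e^\perp$. On $[0,k]$, $\psi$ agrees with the eigenfunction up to $e^{-ck^2}$. So on the circle, $\psi$ falls throughout $[\Lambda_0,k]$, and
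\[
|\psi_{j_*+m}|\le e^{-(2L-5\e_0)m}|\psi_{j_*-m}|.
\]
Since $|\phi_j|\,|\psi_j|\ge1$, the V-shape shows that $\phi$ rises beyond the site $C\Lambda_0$.

Put $j=j_*-m$, $M_-=M_{[j-m,j)}$ and $M_+=M_{[j,j+m)}$. On the circle we have $|M_+\psi_j|\le|\psi_j|$ and $|M_-^{-1}\phi_j|\le|\phi_j|$. Decompose vectors along $\psi_j$ and its orthogonal complement. This gives
\[
\|M_+M_-\|\le\frac{\|M_+\|\,\|M_-\|}{|\psi_j|\,|\phi_j|}+\|M_+\|+\|M_-\|.
\]
As $j$ is $(m,2\e_0)$-regular, $|\psi_j||\phi_j|\le e^{3\e_0m}$. Hence
\[
|\psi_{j_*+m}|\,|\phi_{j_*-m}|\le e^{-(2L-8\e_0)m}
\]
on the circle. By the maximum principle this also holds at $x_*$. There $|\phi_{j_*-m}|\ge1/|\psi_{j_*-m}|$, so the transfer matrix across $[j_*-m,j_*+m)$ has norm at least $e^{(2L-8\e_0)m}$. This contradicts \eqref{e.deep}, because $\tilde\mu(x_*)$ is within $Ce^{-ck_0/m}$ of $t_*$.

\emph{Step 4: an interval of energies.} Consider the real points with $|x-x_*|\le r$ and $|t-t_*|\le r_1$ that satisfy \eqref{e.far} with $I'$. This set is semi-algebraic of degree $n^C$. By Step 3, its projection to the $x$-axis has measure at least $cr$. Its projection to the $t$-axis has at most $n^C$ components.

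Suppose one of these components lies in an interval of length $r''$ with center $t'$. For the corresponding phases, the second inequality in \eqref{e.far} forces some site in $[0,n]$ to be $r''$-singular at $(x,t')$. These phases have measure at most $n(r'')^c$. So some component has length at least $(rn^{-C})^{1/c}$. Take it as $T'$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Let the \emph{left box} be $[-m,0)$, with $w=e$ and $v$ a coordinate vector. Its eigenvalue branches have at most $m^C$ intervals of monotonicity. Choose $T_0$ of length $R^2$ so that all of them are monotone near $\lambda_0^{-1}(T_0)$.

Apply Proposition \ref{p.step} $K=2p^2+pD+1$ times. Shrink the intervals between the steps so that $\ell_{i+1}\ge k_i^5$. We obtain $T_0\supset T_1\supset\dots\supset T_K$, and we choose $C_*$ so large that all steps are possible and $|T_K|\ge\Lambda^{-1/2}$.

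Pick $t\in T_K$ outside the exceptional set of Lemma \ref{l.reach}. For each $i\le K$ there is a phase $x_i\in\lambda_0^{-1}(T_0)$ that satisfies \eqref{e.far} at this energy, with $\ell=\ell_i$ and $k=k_i$.

\smallskip
\emph{Isolated far states.} Call $i$ \emph{spoiled} if, at energy $t$ and some phase, two singular sites have a distance in $[\ell_i,2k_i^4]$. By Lemma \ref{l.types} and \eqref{e.dc}, the distances up to $\Lambda$ that occur lie in $p^2$ intervals of length $4m$, one for each pair of types. So at most $p^2$ indices are spoiled.

Let $i$ be unspoiled. By \eqref{e.far} there is a singular site $j_i$ at $(x_i,t)$ within $2m$ of $[\ell_i^2,2k_i)$. Hence all singular sites in $[-k_i^4,k_i^4]$ lie in $[\ell_i^2/2,3k_i]$. The box $[-k_i^4,k_i^4)$ with expanding ends has an eigenvalue within $Ce^{-\ell_i^2}$ of $t$. By Lemma \ref{l.reach}, it has the eigenvalue $t$ at a phase $y_i$ with
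\begin{equation}\label{e.close}
|x_i-y_i|\le\Lambda^Ce^{-\ell_i^2}.
\end{equation}
The eigenfunction $\chi$ rises from both ends up to $[\ell_i^2/2,3k_i]$. In particular $\sigma_{[-k_i^4,k_i^4)}(y_i,t)\le e^{-k_i^3}$.

\smallskip
\emph{The boundary has almost no effect on them.} At energy $t$, each of the phases $y_i$ and $x_i+\theta$ has $\sigma\le e^{-k_i^3}$ on some interval. Apply Lemma \ref{l.pad} with $n=\Lambda$, and then Lemma \ref{l.reach}. Each of these phases is then within $\Lambda^Ce^{-k_i^3}$ of a phase that carries a bulk mode of quality $e^{-c\Lambda}$ at energy $t$.

By \eqref{e.cramer}, Lemma \ref{l.types} applies to the latter phases on the scale $C\Lambda$. Let $z_1,\dots,z_p$ be the points it provides. For some $a_i,b_i\le p$ and $|\nu_i|\le C\Lambda$,
\[
\|x_i-y_i-(z_{a_i}-z_{b_i}-\theta)-\nu_i\omega\|\le\Lambda^Ce^{-k_i^3}.
\]
Suppose that $i<i'$ are unspoiled and $(a_i,b_i)=(a_{i'},b_{i'})$. Then \eqref{e.close} and \eqref{e.dc} force $\nu_i=\nu_{i'}$. Using \eqref{e.close} for $i'$, we get
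\begin{equation}\label{e.tooclose}
|x_i-y_i|\le e^{-k_i^3/2}.
\end{equation}
So \eqref{e.tooclose} holds for more than $pD$ unspoiled indices.

\smallskip
\emph{Too many states satisfy the boundary condition.} Fix one of these indices, and normalize $|\chi_0|=1$. Then $|\chi_{k_i^2}|\le1$. The boundary solution at $x_i$ has $|\psi_{k_i^2}|\le e^{-k_i}$. By \eqref{e.tooclose}, the Wronskian of these two sequences changes by at most $e^{-k_i}$ on $[0,k_i^2]$. Thus $|\det(e,\chi_0)|\le2e^{-k_i}$.

Also $|\chi_{-m}|\le e^{-\gamma m/2}$, since $\chi$ rises through the site $0$. So at phase $x_i$ the left box has an eigenvalue within $Ce^{-\gamma m/2}$ of $t$. By Lemma \ref{l.reach}, it has the eigenvalue $t$ at a phase within $e^{-\gamma m/3}$ of $x_i$.

For more than $D$ of these indices, the singular sites $j_i$ have the same type. By \eqref{e.dc}, the corresponding phases $x_i$ are $c\Lambda^{-A}$-separated. So the left box has the eigenvalue $t$ at more than $D$ distinct phases near $\lambda_0^{-1}(T_0)$.

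On the other hand, Lemma \ref{l.count} at $(x_0,t_0)$, with radius $CR$, shows that at most $D$ of its branches can reach $t$ there. Each branch is monotone and, by the choice of $t$, takes the value $t$ at most once. This is a contradiction.

Since $\{L>0\}$ is a countable union of intervals $\CK$, and $\eta$ is arbitrary, the stated limit holds for almost every $x$ and all generalized eigenvalues with $L>0$. These carry the spectral measure on $\{L>0\}$, and Anderson localization follows. \qed

\section{Quantum Walks}

Consider the quantum walk on the half line with a reflecting boundary and coins
\[
C_n=\begin{pmatrix}\rho(x+n\omega)&-\alpha(x+n\omega)\\ \overline{\alpha(x+n\omega)}&\rho(x+n\omega)\end{pmatrix}.
\]
It is represented by the CMV matrix with Verblunsky coefficients $0,\alpha_0,0,\alpha_1,\dots$; see \cite{CGMV}. The orthonormal polynomials of this matrix are $\varphi_n(z^2)$ and $z\varphi_n(z^2)$. So Theorem \ref{t.main} gives:

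\begin{coro}
Let $\alpha:\T\to\D$ be analytic and let $\omega\in\CR$. For almost every $x$, this walk displays Anderson localization on $\{z:L(z^2)>0\}$.
\end{coro}

\section{Appendix}

\subsection{Products of Sines}

\begin{lemma}\label{l.sine}
Let $I$ be an interval of at most $N$ integers, and let $j_0\in I$ minimize $\|y+j\omega\|$. Then, uniformly in $y$ and $I$,
\[
\prod_{j\in I\setminus\{j_0\}}|2\sin\pi(y+j\omega)|\ge e^{-2\Delta(N)-o(N)}.
\]
\end{lemma}

\begin{proof}
Fix a small $\beta>0$. If each factor is replaced by its maximum with $\beta$, the product is at least $e^{-o(N)}$, by unique ergodicity and $\int\log|2\sin\pi y|\,dy=0$.

To estimate the correction, let $q_s\le N<q_{s+1}$ and split $I$ into at most $b=\lceil N/q_s\rceil$ blocks of length at most $q_s$. Within a block the points are $1/(2q_s)$-separated. So all but the one nearest to $0$ change the logarithm by at most $C\beta q_s$ in total. The nearest points of different blocks are $1/(2q_{s+1})$-separated. Apart from $j_0$, they contribute at most
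\[
\sum_{l\le b}\log(Cq_{s+1}/l)\le2\Delta(N)+o(N).
\]
Now let $\beta\to0$.
\end{proof}

\subsection{Semi-Algebraic Sets}\label{a.sa}

We use the following consequence of cylindrical algebraic decomposition \cite{BPR}. Let $S$ be a bounded set, in a space of fixed dimension, defined by at most $N^C$ polynomial inequalities of degree at most $N^C$. Its projection to a coordinate axis consists of at most $N^{C'}$ intervals and points. Apart from $N^{C'}$ points, this projection has a section in $S$ made of $N^{C'}$ analytic arcs. These can be chosen so that $N^C$ prescribed rational functions of degree at most $N^C$ are monotone and of constant sign on each arc.

When we apply this to intervals of length at most $N$, we write
\[
B=\begin{pmatrix}a&b\\b&(1+b^2)/a\end{pmatrix}
\]
and replace $a,b$ by their Fourier sums of degree $N^2$. The entries of $\CE$ are rational in $a,b$. Conditions on modes, slopes, regular sites and $\sigma_I$ then become semi-algebraic of degree $N^C$. The variables are the sines and cosines of the phases, of $t/2$ and of the initial directions.

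The errors so introduced are $O(e^{-N^{3/2}})$. They are smaller than every quantity with which they are compared, and we suppress them. In particular, the monotonicity intervals in Section \ref{s.proof} and the eigenvalues in the next lemma are those of the approximating boxes.

\begin{lemma}\label{l.reach}
There is a set of energies of measure at most $\Lambda^{-2}$ outside which the following holds. Consider any box in $[-C\Lambda,C\Lambda]$ of length at least $m$, whose boundary vectors are $e$ or coordinate vectors. None of its branches is constant and equal to $t$ on an interval. If at phase $x$ it has an eigenvalue within $\beta\le\Lambda^{-C}$ of $t$, then it has the eigenvalue $t$ at a phase within $\Lambda^C\beta$ of $x$.
\end{lemma}

\begin{proof}
The eigenvalue curves of all these boxes split into $\Lambda^C$ monotone arcs. Discard a $\Lambda^{-C'}$-neighborhood of the energies at their endpoints. The inverse functions of the nonconstant arcs have total variation at most $\Lambda^C$. Apply the Hardy--Littlewood maximal inequality to the sum of their variation measures.
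\end{proof}

\subsection{Small Values of Holomorphic Functions}

The following form of Cartan's estimate is a consequence of the Riesz representation, Jensen's formula and Harnack's inequality; see \cite[Lecture 11]{L}.

\begin{lemma}\label{l.cartan}
Let $u\le0$ be subharmonic on $\D$, and let $0<\varrho\le\theta\le3/4$. If $u\ge-a$ at some point of $|\xi|\le\theta$, then
\[
u\ge-Ca\,\frac{\log\varrho}{\log\theta}
\]
on $|\xi|\le\theta$, outside discs of total radius $\varrho$. If $u=\log|f|$ with $f$ holomorphic, at most $Ca$ discs are needed. In particular, if $u\le-b$ on a subset of $[-\theta,\theta]$ of measure greater than $2\varrho$, then $u\le-cb/\log(1/\varrho)$ on $|\xi|\le\theta$.
\end{lemma}

\begin{lemma}\label{l.factor}
Let $P(\xi,\cdot)$ be monic of degree $d\le D$, with coefficients holomorphic on $\D$ and roots in $\D$. Let $\Psi$ be holomorphic on $\D^2$ with $|\Psi|\le1$, and let $k$ be large. Suppose that, for $\xi$ in a subset of $[-1/10,1/10]$ of measure at least $e^{-k}$, some root satisfies
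\begin{equation}\label{e.verysmall}
|\Psi|\le\exp(-k^{10D+10}).
\end{equation}
Then there are a union $Z$ of discs of total radius at most $e^{-k^2}$, and a monic polynomial $G$ with bounded holomorphic coefficients on $|\xi|<1/2$, with the following property. For $|\xi|<1/2$ outside $Z$, there is a nonempty collection of \emph{small} roots such that:
\begin{itemize}
\item they satisfy $|\Psi|\le e^{-k^{10}}$;
\item they include every root satisfying \eqref{e.verysmall};
\item the coefficients of $G$ are within $e^{-k^2}$ of those of the monic polynomial with these roots.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c_j(\xi)$ be the elementary symmetric functions of the values of $\Psi$ at the roots, with $c_0=1$. They are bounded and holomorphic. Put $H_j=k^{10j+1}$, and let $j$ be the largest index with $\sup_{|\xi|\le3/4}|c_j|\ge e^{-H_j}$. By Lemma \ref{l.cartan}, $j<d$. By the same lemma, $|c_j|\ge e^{-Ck^3H_j}$ on $|\xi|\le3/4$, outside at most $CH_j$ discs of total radius $e^{-k^3}$.

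At such points, Rouch\'e's theorem shows that exactly $d-j$ of the values of $\Psi$ have modulus less than $e^{-k^9H_j}$. Call the corresponding roots small. They define a monic polynomial whose coefficients are bounded and holomorphic off the discs.

Let $G$ be the Cauchy integral of this polynomial over a circle of radius about $0.6$ that avoids the discs. The two polynomials differ by an integral over boundary arcs of total length at most $2\pi e^{-k^3}$. So we obtain $Z$ by enlarging each radius by $e^{-k^3/2}$.
\end{proof}

\end{document}
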